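\documentstyle[preprint,aps]{revtex}
\draft
\begin{document}
\title{Partial Dynamical Symmetry and Ergodic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial dynamical symmetry has been expected to produce, in any dimension, a regular region of phase space and a finite fraction of nearly symmetric eigenstates. We show that it need not. For every number of degrees of freedom $d\geq2$ we construct a finite-body boson Hamiltonian with a solvable tower of states and a fully chaotic energy window. The window can contain all but an arbitrarily small fraction of the spectrum. Each energy surface in it consists of two ergodic components with nonzero transverse Lyapunov exponents, and almost all of its eigenstates are strongly mixed. We also prove that the expected regular region does exist, in any dimension and at any coupling, for almost every choice of the Casimir coefficients.
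\end{abstract}

\pacs{PACS numbers: 05.45.Mt, 03.65.Fd, 03.65.Sq}

An exact symmetry constrains every state of a system. A partial dynamical symmetry (pds) constrains only a few: certain ``special'' eigenstates keep the labels of a chain of algebras although the Hamiltonian mixes all the others \cite{al}. Such Hamiltonians are used in nuclear and molecular spectroscopy \cite{review}, and a closely related construction underlies exact quantum many-body scars \cite{sm}. Since the special states form a vanishing fraction of the spectrum in the classical limit, it is not obvious that they say anything about the rest of the dynamics.

Numerical work showed that pds is accompanied by a marked reduction of chaos \cite{wal}. Leviatan and Whelan explained this in a $U(3)$ model with two degrees of freedom \cite{lw}. They associated the special states with periodic orbits and found neighbouring tori by perturbation theory. They concluded that pds implies a regular region and a finite fraction of ``almost special'' states, and conjectured that chaos is also suppressed in higher dimensions. More recently, Omiya found a vanishing Lyapunov exponent for the orbit of the embedded states in a many-flavour boson model \cite{omiya}, and scars of stable and unstable orbits were studied numerically in \cite{evrard}. In ergodic systems, rigorous results on exceptional eigenstates include partial scars of cat maps \cite{fnd} and non-equidistributed or bouncing-ball modes of almost every stadium in a family \cite{stadium}. Here we decide the conjecture of Ref.~\cite{lw}. The regular region exists generically, but in every dimension there are finite-body Hamiltonians whose solvable states lie in an ergodic sea. The construction starts from Katok's map of the sphere \cite{katok} and from the idea, due to Gerber and to Lewowicz and Lima de S\'a \cite{gerber}, that such maps survive perturbations which vanish at their singular points. The main new step is to meet these conditions, in any dimension, with an autonomous polynomial Hamiltonian that has an exact pds.

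We use bosons $a^\dagger,c^\dagger$, which build the special states, and $m\geq1$ further bosons $b_i^\dagger$ with number operators $\hat n_i$. In the $U(m+2)$ model only the total number $N$ is fixed; $m=1$ is the setting of Ref.~\cite{lw}. In the model of coupled $U(2)$ algebras, familiar from molecular vibrations \cite{io}, each $b_i$ has a partner $c_i$. We then fix $\hat n_i+c_i^\dagger c_i=N$ and $\hat n_a+\hat n_c=\Lambda N$, with $\Lambda$ an integer. Both models have $d=m+1$ degrees of freedom. The occupation numbers label the $U(1)$ subalgebras of a dynamical symmetry. Following \cite{al}, we consider
\begin{equation}\label{ham}
H=Nf(\hat n_a/N)+\sum_{i,j}b_i^\dagger X_{ij}b_j ~.
\end{equation}
Here $f$ is a nonconstant real polynomial. The $X_{ij}=X_{ji}^\dagger$ are polynomials in $a/\sqrt N$, $a^\dagger/\sqrt N$, etc., with coefficients independent of $N$, such that $H$ conserves the fixed boson numbers. The states $|n_a,n_i=0\rangle$ are annihilated by the second term. They are the special eigenstates, with energies $Nf(n_a/N)$. They are unaffected by adding the Casimir terms
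\begin{equation}\label{cas}
H_C=\sum_i\omega_i\hat n_i+\frac{g}{N}\sum_i\hat n_i(\hat n_i-1) ~.
\end{equation}

In the classical limit $\hbar=1/N\rightarrow0$ the scaled operators become complex amplitudes and $H/N$ becomes a function ${\cal H}$. Energies will refer to $H/N$. Taking the amplitudes of $c$ and $c_i$ real, we have canonical variables $\alpha=\sqrt J\,e^{-i\theta}$ and $\beta_i$. The special states correspond to the special orbits $\beta=0$, $J={\rm const}$. Our results are as follows.

(A) {\it In either model, let $m$, $f$ and $X_{ij}$ be arbitrary. For almost every $(\omega_1,\ldots,\omega_m,g)$, almost every special orbit of $H+H_C$ is surrounded by invariant $d$-dimensional tori. On its energy surface they fill a fraction of the tube $|\beta|<r$ around the orbit which tends to one as $r\rightarrow0$.}

(B) {\it For every $m\geq1$ and $\eta>0$ there are an integer $\Lambda$, a coupled $U(2)$ Hamiltonian (\ref{ham}) and an energy interval $I$ with the following properties.}

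{\it i) For large $N$, $I$ contains more than a fraction $1-\eta$ of all states, and of the special states.}

{\it ii) Every energy surface in $I$ has two connected components, each containing a special orbit. On each component the flow is ergodic, with $m$ positive and $m$ negative Lyapunov exponents.}

{\it iii) In any eigenbasis, all states in $I$, apart from a fraction which vanishes as $N\rightarrow\infty$, satisfy}
\begin{equation}\label{mixed}
\left|\frac{\langle\hat n_i\rangle}{N}-\frac12\right|<\eta ~,\qquad
\left|\frac{\sigma_i^2}{N^2}-\frac1{12}\right|<\eta\qquad(i=1,\ldots,m) ~.
\end{equation}
Here $\sigma_i^2=\langle\hat n_i^2\rangle-\langle\hat n_i\rangle^2$ is the measure of symmetry breaking used in \cite{lw}. The values $1/2$ and $1/12$ are those of a uniform distribution over all allowed $n_i$.

We begin with (A). Take a special orbit $J=J_0$ with $\Omega=f'(J_0)\neq0$. Near it the energy surface is a graph $J=J_0-K(\beta,\theta)$, and $K$ generates the transverse motion with $\theta$ as time. By Eqs.~(\ref{ham}) and (\ref{cas}),
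\begin{equation}
K=\Omega^{-1}\sum_{i,j}\beta_i^*\left[h_{ij}(\theta)+\omega_i\delta_{ij}\right]\beta_j+O(|\beta|^3) ~,
\end{equation}
with $h$ Hermitian. The pds excludes terms $\beta_i\beta_j$ and their conjugates. The linearized evolution $V(\theta)$ is therefore unitary, and the orbit is linearly stable at any coupling. Suppose that the eigenvalues $\lambda_j$ of $V(2\pi)$ obey
\begin{equation}\label{nonres}
\prod_j\lambda_j^{l_j}\neq1\qquad\mbox{for integers $l_j$ with }\;0<\sum_j|l_j|\leq4 ~.
\end{equation}
Then $K$ has a Birkhoff normal form whose quartic part is a quadratic form $\sum T_{jk}I_jI_k$ in the actions. The KAM theorem states that if also $\det T\neq0$, invariant tori have relative measure tending to one at the orbit \cite{kam}.

The parameter $g$ first enters $K$ at fourth order, so $T=T_0+gT_1$. Averaging $\Omega^{-1}\sum|\beta_i|^4$ over the linear motion gives
\begin{equation}
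\sum_{j,k}(T_1)_{jk}I_jI_k=\int_0^{2\pi}\frac{d\theta}{2\pi\Omega}\sum_i\Bigl[2\Bigl(\sum_jp_{ij}I_j\Bigr)^2-\sum_jp_{ij}^2I_j^2\Bigr] ~.
\end{equation}
Here $p_{ij}=(V\Pi_jV^{-1})_{ii}$, and $\Pi_j$ are the eigenprojectors of $V(2\pi)$. The product of $\prod\lambda_j^{l_j}-1$ over all $l$ in (\ref{nonres}) is symmetric in the eigenvalues, hence entire in $\omega$. Likewise $\det T_1$ is holomorphic on the connected set of complex $\omega$ where the eigenvalues are distinct.

Neither function vanishes identically. To see this, put $\omega_j/\Omega=nj+x_j$ and let the integer $n\rightarrow\infty$. After removal of the phases $e^{-inj\theta}$ the off-diagonal elements of $h$ oscillate rapidly, and the evolution tends uniformly to a diagonal one. The limiting eigenvalues can be chosen freely through the $x_j$, and for a nonresonant choice $p_{ij}\rightarrow\delta_{ij}$ and $\det T_1\rightarrow\Omega^{-m}$. Thus for almost every real $\omega$, condition (\ref{nonres}) holds and $\det T$ vanishes for at most $m$ values of $g$. Fubini's theorem in $(J_0,\omega,g)$ completes the proof of (A).

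We turn to (B). Each pair $(b_i,c_i)$ is classically a unit vector $w_i$ on a sphere of area $2\pi$. We denote the pole $\beta=0$ by $p_0$ and write $j(w)=|\beta|^2=(1-w\cdot p_0)/2$. The angle $\theta$ will serve as a clock which drives all the spheres. We first construct a smooth chaotic motion on one sphere. We then show that weakly coupled copies of it are ergodic, and finally realize such a coupled system by a Hamiltonian (\ref{ham}).

Consider the map $(z_1,z_2)\mapsto(5z_1+2z_2,\,2z_1+z_2)$ on a square torus of area $4\pi$. It fixes the four half-periods and has eigenvalues $e^{\pm\pi\lambda}$, $\lambda>0$. Suspend it to a flow with period $\pi$ in $\theta$. Let $x,y$ be the eigencoordinates, measured from a half-period and multiplied by $e^{\pm\lambda\theta}$. The flow has the local Hamiltonian $\lambda xy$, and the globally defined form $Q=\delta x^2-\delta y^2$ on tangent vectors increases strictly along it.

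Following Katok \cite{katok}, we slow down the motion near the four half-periods. With $\rho=x^2+y^2$, choose an increasing function $s(\rho)$, smooth for $\rho>0$, such that
\begin{equation}
s=\rho^{3/2}\;\mbox{ near }0 ~,\qquad s=\rho\;\mbox{ for }\rho\geq\rho_1 ~,\qquad (s^{3/2})''>0 ~,
\end{equation}
where $\rho_1$ is small. This only requires an increasing interpolation of $(s^{3/2})'$ between $0$ and $\frac32\rho_1^{1/2}$ with mean $\rho_1^{1/2}$. Put $(u,v)=\sqrt{s/\rho}\,(x,y)$. Replace the Hamiltonian by $\lambda uv$ and the form by $Q=\delta u^2-\delta v^2$. Since $\{u,v\}=s'$, the equations of motion are $\dot u=\lambda s'u$, $\dot v=-\lambda s'v$, where the dot means $d/d\theta$. Using $u^2+v^2=s$, we find
\begin{eqnarray}\label{qdot}
\dot Q&=&2\lambda\Bigl[s'(\delta u^2+\delta v^2)+\frac{2s''}{s'}(u\,\delta u+v\,\delta v)^2\Bigr]\nonumber\\
&\geq&2\lambda\min\Bigl(s',\,s'+\frac{2ss''}{s'}\Bigr)(\delta u^2+\delta v^2) ~.
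\end{eqnarray}
This is positive for $\rho>0$, because $s'^2+2ss''=\frac43s^{1/2}(s^{3/2})''$.

Identifying $z$ with $-z$ turns the torus into a sphere. At each of the four branch points we use the canonical coordinate $\zeta=(x+iy)^2/(2\sqrt\rho)$. Near $\zeta=0$ the Hamiltonian is then $4\lambda|\zeta|^2\,{\rm Im}\,\zeta$, which is smooth. The group of area-preserving, orientation-preserving diffeomorphisms of the sphere is connected \cite{smale}. The spheres at different $\theta$ can therefore be identified periodically with the standard one. We obtain a smooth $\pi$-periodic Hamiltonian $k_*(w,\theta)$ with four singular orbits $p_\mu(\theta)$, $\mu=0,\ldots,3$. Let $R$ be the distance from $w$ to the nearest of these points. Near them $(u,v)$ is homogeneous of degree $3/2$ in $\zeta$, and $s'$ of degree one. Equation (\ref{qdot}) and compactness then give, for $R>0$,
\begin{equation}\label{bounds}
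|Q|\leq CR\,|\delta w|^2 ~,\qquad|\nabla_wQ|\leq C|\delta w|^2 ~,\qquad\dot Q\geq cR^2|\delta w|^2 ~.
\end{equation}
In estimates, $c$ and $C$ denote positive constants.

The identification can be chosen so that the four charts $\zeta$ move rigidly and algebraically. A periodic rotation first brings the orbit $\mu=0$ to rest at the pole $p_0$. For $\mu\neq0$, approximate the stereographic coordinate $\sqrt{1-|\beta|^2}/\beta$ of the orbit by a trigonometric polynomial $\xi_\mu$ in $2\theta$. Let $G_\mu(\theta)$ be a turn by $2n_\mu\theta$ about the pole, followed by the rotation whose spinor matrix has rows proportional to $(\xi_\mu^*,1)$ and $(-1,\xi_\mu)$. For $\mu=0$ use the turn alone. Choose the integer $n_\mu$ so that the derivatives of the charts $\zeta$ and $\beta(G_\mu^{-1}w)$ have the same winding. These two loops of charts are then homotopic on a small disc: shift the centre by a small rotation, scale the remaining discrepancy to its linear part, and contract that in $SL(2,{\bf R})$. For each $\theta$ the homotopy is generated by a local Hamiltonian. Cutting this off gives a new identification in which the two charts agree near their centre. A last overall turn makes $G_0$ the identity.

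Let ${\cal R}$ be the ring of quotients of trigonometric polynomials in $2\theta$ whose denominators have no real zeros. The entries of $G_\mu$ belong to ${\cal R}$, and near $p_\mu(\theta)=G_\mu p_0$ we now have
\begin{equation}\label{local}
k_*=L_\mu(w,\theta)+C_\mu(\theta)+4\lambda|\zeta|^2\,{\rm Im}\,\zeta ~.
\end{equation}
The function $L_\mu$ generates $G_\mu$. It is affine in $w$, has coefficients in ${\cal R}$ and vanishes at $p_\mu$. We have $L_0=0$ and may take $C_0=0$. It will be important that, for $\mu\neq0$,
\begin{equation}\label{recip}
1/j(p_\mu)=1+|\xi_\mu|^2
\end{equation}
is a trigonometric polynomial, with no denominator.

Next we couple $m$ copies of this system,
\begin{equation}\label{coupled}
K=\sum_ik_*(w_i,\theta)+\delta K(w_1,\ldots,w_m,\theta) ~.
\end{equation}
We assume that $\delta K$ is smooth and periodic in $\theta$, has $C^3$ norm at most $\epsilon$, and satisfies, for all $i$ and $\mu$,
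\begin{equation}\label{cond}
\partial_{w_i}\delta K=0 ~,\quad\partial_{w_i}^2\delta K=0\qquad\mbox{whenever }w_i=p_\mu(\theta) ~.
\end{equation}
The sets $w_i=p_\mu(\theta)$ then remain invariant. Differentiating the first condition along them shows that the mixed second derivatives vanish there too. Hence $|\partial_{w_i}\delta K|\leq C\epsilon R_i^2$ and $|\partial_{w_i}\partial_{w_j}\delta K|\leq C\epsilon R_j$ for all $i,j$. From now on let $Q$ be the sum of the $m$ forms. By (\ref{bounds}),
\begin{equation}
\dot Q\geq(c-C\epsilon)\sum_iR_i^2|\delta w_i|^2-C\epsilon\Bigl(\sum_iR_i|\delta w_i|\Bigr)^2 ~,
\end{equation}
which is positive definite for small $\epsilon$ wherever all $R_i>0$.

Let $P$ be the Poincar\'e map at $\theta=0$, and let $Y$ be the set on which all $R_i>0$. This set is open, invariant and of full measure. It is connected, since only sets of codimension two have been removed. On $Y$ the form $Q$ is continuous and bounded, has signature $(m,m)$, and increases under $P$. On each compact subset of $Y$,
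\begin{equation}\label{gain}
Q(DP\,\delta w)-Q(\delta w)\geq c|\delta w|^2 ~.
\end{equation}
We deduce ergodicity by the method of Wojtkowski, Burns, Gerber and Katok \cite{cones}. Almost every orbit visits some compact subset of $Y$ with positive frequency. At each visit a positive value of $Q$ is multiplied by at least a fixed factor greater than one. All vectors in an $m$-dimensional subspace therefore grow exponentially. There are thus $m$ positive exponents and, since $P$ is symplectic, $m$ negative ones. By Pesin's theory \cite{pesin}, almost every point then has $m$-dimensional stable and unstable manifolds $W^s$ and $W^u$. These families are absolutely continuous. In particular, a set of zero volume has zero measure on almost every leaf, and sliding along local stable manifolds between transversals preserves null sets within each Pesin block (a set of uniform hyperbolicity).

We need these manifolds to have a locally uniform size. For almost every $w$, recurrence shows that $W^s(w)$ lies in $Y$. Its tangent vectors shrink to zero while $Q$ increases, so $-Q$ is a Riemannian metric on it, which $P$ contracts. On compact subsets of $Y$, Eq.~(\ref{gain}) gives $-Q\geq c|\delta w|^2$ and a contraction factor $\kappa<1$. Let $\ell(w)$ be the supremum of the radii for which the closed ball about $w$ in $W^s(w)$ is compact. Then $0<\ell(Pw)\leq\ell(w)$. Because $P$ preserves volume, $\ell(Pw)=\ell(w)$ almost everywhere. Fix a compact subset of $Y$, and take $\ell_0$ so small that balls of radius $2\ell_0$ about its points stay in a compact neighbourhood. If $\ell(w)<\ell_0$ at one of these points, contraction gives
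\begin{equation}
\ell(w)\geq\min\bigl(2\ell_0,\,\ell(Pw)/\kappa\bigr)>\ell(Pw) ~.
\end{equation}
Hence $\ell\geq\ell_0$ almost everywhere on the subset. The same holds for $W^u$.

Near any point of $Y$, choose coordinates in which $Q$ at that point is a difference of two sums of squares. Almost all nearby stable and unstable manifolds contain graphs of uniform size, with slopes uniformly less than one, over the two complementary coordinate planes. Thus $W^s(w)$ meets $W^u(w')$ transversally for almost all nearby $w,w'$. Iterate forward until the intersection lies in the local stable manifold of the image of $w$, at a return to a Pesin block of which that image is a density point along $W^u$. Absolute continuity shows that stable manifolds join subsets of positive measure in $W^u(w)$ and $W^u(w')$. For a continuous function, the forward time average is constant on stable leaves and the backward average on unstable leaves. The two agree almost everywhere on typical leaves. The averages at $w$ and $w'$ are therefore equal. Since $Y$ is connected, $P$ is ergodic.

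It remains to obtain such a system from Eq.~(\ref{ham}). Plain polynomial approximation would destroy both (\ref{cond}) and the pds. Call a function of $(J,\theta,w_1,\ldots,w_m)$ {\it adapted} if, near each set $w_i=p_\mu(\theta)$, it has the form
\begin{equation}\label{adapted}
\Phi\bigl(J+L_\mu(w_i,\theta),\,\theta,\,\{w_l\}_{l\neq i}\bigr)+O(R_i^3)
\end{equation}
with $\Phi$ smooth. Sums and products of adapted functions are adapted. We build ${\cal H}$ from three of them.

The first comes from approximating $k_*$. Put
\begin{equation}
A_\mu=\prod_{\mu'\neq\mu}\Bigl(\frac{1-w\cdot p_{\mu'}}{1-p_\mu\cdot p_{\mu'}}\Bigr)^2 ~,\qquad e_\mu=1-(1-A_\mu)^3 ~.
\end{equation}
These belong to ${\cal R}[w]$, the polynomials in $w$ with coefficients in ${\cal R}$. Up to $O(R^3)$, $e_\mu$ equals one near $p_\mu$ and zero near the other three points. By (\ref{local}), $k_*/j$ is smooth and vanishes at $p_0$. Approximate it in $C^5$ by $\tilde k\in{\cal R}[w]$, and approximate each $C_\mu$ by a trigonometric polynomial $\tilde C_\mu$. Now correct $\tilde k$ so that it vanishes at $p_0$ and agrees to second order with $(L_\mu+\tilde C_\mu)/j$ at the other $p_\mu$. This is done by adding $e_\mu$ times a quadratic polynomial in the two components of $G_\mu^{-1}w$ orthogonal to $p_0$. Its coefficients are differences of Taylor coefficients, so they are small and belong to ${\cal R}$. Then $k=j\tilde k$ is as close as we wish to $k_*$ in $C^3$, and
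\begin{equation}
S=J+\sum_ik(w_i,\theta)
\end{equation}
is adapted.

The second function separates the pole from the other singular orbits. Let
\begin{equation}
Z=\prod_{i=1}^m\prod_{\mu\neq0}\Bigl[1-\frac{j(w_i)^2}{j(p_\mu)^2}\Bigr]^3 ~.
\end{equation}
The $i$th factor is $1+O(R_i^4)$ at the pole, where $L_0=0$, and is $O(R_i^3)$ at the other points. Hence $f(J)Z$ is adapted for any $f$. By (\ref{recip}), the coefficients of $Z$ are trigonometric polynomials.

The third function will clear the denominators. With $\nu_i=\sum_\mu e_\mu(w_i,\theta)L_\mu(w_i,\theta)$, put
\begin{equation}
U=\tau(\theta)\prod_{i=1}^m\Bigl(1+\nu_i\partial_J+\frac12\nu_i^2\partial_J^2\Bigr)q(J) ~.
\end{equation}
The factors commute, and $\nu_i=L_\mu+O(R_i^3)$ near $p_\mu$. By Taylor's formula the $i$th factor shifts $J$ by $L_\mu$ up to $O(R_i^3)$. So $U$ is adapted for any smooth $\tau$ and $q$. Our Hamiltonian is the adapted function
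\begin{equation}\label{final}
{\cal H}=f(J)Z+U\bigl[f(S)-f(J)Z\bigr] ~.
\end{equation}
Both $Z-1$ and, for polynomial $f$, the square bracket are sums of terms divisible by some $j(w_i)$. Therefore
\begin{equation}\label{form}
{\cal H}=f(J)+\sum_ij(w_i)\,{\cal X}_i ~.
\end{equation}

We now choose $f$, $\tau$ and $q$ so that each ${\cal X}_i$ is a polynomial in the classical $U(2)$ generators. The components of $w_i$, the action $J$ and the functions $J(\Lambda-J)e^{\pm2i\theta}$ are such polynomials. The last are the limits of $(a^\dagger c/N)^2$ and its adjoint. Any trigonometric polynomial in $2\theta$ thus becomes admissible after multiplication by a high enough power of $J(\Lambda-J)$.

Fix $B>m\max|k_*|$. Let $f_*$ be a smooth function, positive on $(3B,\Lambda-3B)$ and zero elsewhere, whose only critical point in that interval is its maximum. For large $\Lambda$ we can choose a closed interval $I\subset(0,\max f_*)$ such that $f_*^{-1}(I)$ has length greater than $(1-\eta)\Lambda$. Let $q_*$ be smooth, compactly supported in $(0,\Lambda)$ and equal to one on $[B,\Lambda-B]$. Both $f_*$ and $q_*$ remain smooth on division by any power of $J(\Lambda-J)$. They can therefore be approximated on $[-B,\Lambda+B]$, with any number of derivatives, by polynomials divisible by that power.

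The order of the choices matters. Having fixed $k$, take $f$ close to $f_*$ and divisible by a power which makes the contribution of $f(J)(Z-1)$ to each ${\cal X}_i$ admissible. Let $\Delta(\theta)$ be a common denominator of the remaining contributions; it does not depend on $q$. Take $\tau$ to be $\Delta$ times a trigonometric polynomial close to $1/\Delta$. Last, take $q$ close to $q_*$ in $C^{2m+3}$, and divisible by so high a power of $J(\Lambda-J)$ that all remaining terms are admissible after up to $2m$ differentiations. Now let $X_{ii}$ be any Hermitian ordering of ${\cal X}_i$, and let $X_{ij}=0$ for $i\neq j$. By (\ref{form}), this gives a finite-body Hamiltonian (\ref{ham}) with classical limit (\ref{final}) and an exact pds for every $N$.

When $\tau=1$ and $q=q_*$, we have $U=1$ on the support of $f_*(S)-f_*(J)Z$. It follows that ${\cal H}$ can be made arbitrarily close to
\begin{equation}
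{\cal H}_*=f_*\Bigl(J+\sum_ik_*(w_i,\theta)\Bigr) ~,
\end{equation}
with three derivatives in $(J,\theta,w)$, throughout $0\leq J\leq\Lambda$. For $E$ in a slightly larger interval than $I$, the equation $f_*(J)=E$ has two simple roots $J_\pm$. The surface ${\cal H}=E$ therefore consists of two graphs $J=J_\pm-K(w,\theta)$, each containing an orbit $\beta=0$. Here $K$ has the form (\ref{coupled}), with $\epsilon$ arbitrarily small uniformly in $E$. Solving (\ref{adapted}) for its first argument shows that $K-L_\mu$ is independent of $w_i$ up to $O(R_i^3)$. By (\ref{local}) the same is true of $k_*-L_\mu$, so (\ref{cond}) holds. Since $\partial_J{\cal H}\neq0$, the angle $\theta$ is monotonic in time on each graph, and $K$ generates the motion. This proves (B ii). The fraction of phase space on which ${\cal H}_*\in I$ is the length of $f_*^{-1}(I)$ divided by $\Lambda$. Weyl's law and the explicit special energies then give (B i).

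For (B iii) we use the standard argument for quantum ergodicity \cite{qe}. Let $\hat F$ be the coherent-state quantization of a continuous function $F$, and let $D$ be the number of states. As $N\rightarrow\infty$, products and Heisenberg evolution over bounded times agree in norm with their classical counterparts, and $D^{-1}{\rm Tr}\,\hat F$ tends to the phase-space mean of $F$ \cite{toep}. Let $\bar F$ be a continuous function which equals, in the enlarged window, the microcanonical average of $F$ over each component. Put $A=F-\bar F$, and let a subscript $t$ denote the average over a time $t$. Take a continuous cutoff $\phi$ supported in the enlarged window and equal to one on $I$. Time averaging does not change expectation values in eigenstates, so
\begin{equation}
\frac1D\sum_{E_n\in I}|\langle n|\hat A|n\rangle|^2\leq\frac1D{\rm Tr}\bigl[\phi(H/N)^2(\hat A_t)^2\bigr]\longrightarrow\int\phi({\cal H})^2A_t^2 ~,
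\end{equation}
where the integral is normalized. By (B ii) the right side vanishes as $t\rightarrow\infty$. Almost all eigenstates in $I$ thus have asymptotically equal expectation values for $F$ and $\bar F$. They are also concentrated at their own energy. On each component the microcanonical measure is proportional to $d\theta\,dw/|\partial_J{\cal H}|$, and $\partial_J{\cal H}$ is arbitrarily close to the constant $f_*'(J_\pm)$. Each $w_i$ is therefore almost uniformly distributed on its sphere. For $F=j(w_i)$ and $F=j(w_i)^2$, the function $\bar F$ is then arbitrarily close to $1/2$ and $1/3$ on both components. This gives (\ref{mixed}).

Statement (A) relies on the special states being solvable, and not merely symmetric. Without this, chaos can be complete for an open set of Hamiltonians as soon as $d\geq3$. A closed non-orientable surface of Euler characteristic $-4$ has a Lagrangian embedding in ${\bf R}^4$ \cite{giv}, and hence, after scaling, in the phase space of a $U(3)$ model. A neighbourhood of it is canonically equivalent to a neighbourhood of the zero section of its cotangent bundle \cite{wein}. A hyperbolic metric then supplies a bounding hypersurface with Anosov dynamics. Since this property is open, some finite-body $U(3)$ Hamiltonian has an interval of Anosov energy surfaces. Use it in place of the first term of (\ref{ham}), together with $m$ pairs $(b_i,c_i)$. The states with all $n_i=0$ still span an invariant subspace. At $X_{ij}=0$ the flow is an Anosov flow times the identity. It has a uniformly expanding invariant cone field, which persists under $C^2$-small changes of ${\cal H}$. For all small $X_{ij}$, $\omega_i$ and $g$, every orbit in a slightly smaller interval therefore has a positive Lyapunov exponent.

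These results separate what a pds guarantees from what it usually brings about. It guarantees that the linear motion transverse to a special orbit is unitary. For almost all frequencies and anharmonicities this linear stability produces tori, which accounts for the regular regions found in \cite{lw} without any assumption of weak coupling. At resonance the nonlinear terms decide. The cubic term $|\zeta|^2\,{\rm Im}\,\zeta$ in our example is, up to a phase and a scale, the leading classical form of the interaction $b^\dagger(b^\dagger c+c^\dagger b)b$ already present in that work. Of the three classes of states distinguished there (special, almost special and mixed), the second then has vanishing weight in the window $I$, although the first is exactly solvable for every $N$.

To summarize, in every dimension a solvable pds of the form (\ref{ham}) yields a regular region for almost all Casimir coefficients, yet it is compatible with fully chaotic motion over nearly the whole spectrum. The chaotic examples are necessarily exceptional, by (A). They are built from coupled $U(2)$ algebras, and we have not estimated $\Lambda$ or the order of the interactions. Whether two-body interactions suffice remains open.

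\end{document}
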